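\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Quark-Parton Covariance for Arbitrary Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lorentz boost turns the covariant harmonic oscillator from a coherent
bound state of quarks into an incoherent, parton-like system. The loss
of coherence is measured by the entropy that remains when the time
separations of the quarks are integrated out. Real hadrons are not
oscillators. Could some other wave function stay more coherent? We
prove that it cannot. For any number of quarks and every state with
finite mean-square widths, there is a single oscillator ground state
whose entropy is a lower bound in all Lorentz frames at once. For a
hadron of definite parity, it is the oscillator at rest with the
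hadron. The bound is attained at every speed. We also find the
infinite-momentum limit for every such wave function. The quantum
entropy becomes the classical entropy of a light-cone probability
distribution, plus a universal term linear in the rapidity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A slow hadron is described as a bound state of two or three quarks, and
a fast one as a cloud of independent partons~\cite{fey69}. In
Ref.~\cite{kim00}, Kim argued that these descriptions are two limits of
one covariant object, just as the energies of slow and of massless
particles are two limits of $E=\sqrt{m^2+p^2}$. For spin, the
corresponding object is Wigner's little group~\cite{wig39}, and no
dynamical model is needed. For quarks and partons, the argument rests on
one wave function, the ground state of the covariant harmonic oscillator.
A boost of rapidity $\eta$ squeezes it along the light cone, and an
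external probe is estimated to last for a fraction $e^{-2\eta}$ of the
internal period. The probe then sees incoherent constituents.

This loss of coherence can be given a number. The time separations of
the quarks are not observed, and integrating them out leaves a density
matrix whose entropy depends on the observer~\cite{kw90}. Two questions
follow. Can a different wave function produce less entropy than the
oscillator? And what does the entropy of an arbitrary wave function
become at infinite momentum?

We shall answer both, assuming only that the mean-square separations in
position and momentum are finite. The answer to the first is no. Every
state has, in every frame, at least the entropy of one fixed oscillator
ground state. The effect found in Ref.~\cite{kim00} is therefore present
for all binding forces, and the oscillator gives its exact minimum. The
answer to the second is that the entropy becomes that of a classical
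distribution, counted in cells whose area is proportional to
$e^{-2\eta}$. Table~\ref{scope} places these results beside the earlier
ones.

\begin{table}[h]
\caption{Entropy of a hadron made of $N+1$ quarks. The oscillator entropy
$\sigma$ is given in Eq.~(\ref{sigma}). The letters $V,V',W$ denote
four-velocities, and $h(P)$ is the entropy of the light-cone distribution
of Eq.~(\ref{lcd}).}\label{scope}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Every speed & Infinite momentum\\ \hline
Oscillator~\cite{kw90} & $S=N\sigma(\eta)$ & $S-2N\eta\to N\ln(e/4)$\\
Any state~\cite{dt24,dh22} & $S(V)+S(V')\ge 2N\ln\cosh\eta(V,V')$
 & $S/\eta\to 2N$\\
Any state, this paper & $S(V)\ge N\sigma(\eta(V,W))$ for all $V$
 & $S-2N\eta\to h(P)-N\ln4\pi$
\end{tabular}
\end{ruledtabular}
\end{table}

In Sec.~\ref{formul}, we define the entropy, review what is known, and
state the main result. In Sec.~\ref{vari}, we derive an inequality obeyed
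by a state of least entropy in several frames. In Sec.~\ref{osc}, we show
that this inequality singles out the oscillator, and complete the proof.
Section~\ref{parton} gives the consequences for the parton picture and the
infinite-momentum limit.

\section{Formulation of the Problem}\label{formul}

A hadron made of $N+1$ quarks has $N$ relative four-vectors
$x_1,\dots,x_N$, with $N=1$ for mesons and $N=2$ for
baryons~\cite{fkr71}. As in Ref.~\cite{kim00}, the internal wave function
is normalized over both space and time separations. It is a unit vector
$\psi\in L^2(\mathbb R^{4N})$, and a Lorentz transformation sends it to
$\psi(\Lambda^{-1}x)$. We also allow density matrices on this space. They
arise from sums over discrete labels, such as spin and flavor, that
transform by $x$-independent unitary matrices. We set $\hbar=c=1$, fix a
unit of length, and use the metric $g=\mathrm{diag}(1,-1,-1,-1)$.

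Let $R_1,\dots,R_{8N}$ be the $4N$ coordinates in a fixed laboratory
frame, followed by the operators $-i\partial/\partial x$. We write
\begin{equation}
[R_j,R_k]=i\Omega_{jk},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H=\frac12\sum_jR_j^2 .
\end{equation}
A state has \emph{finite widths} if $\langle H\rangle<\infty$. This
property does not depend on the frame. The operator $H$ is an auxiliary
quantity and is not the Hamiltonian of the hadron.

An observer with four-velocity $V$ divides each $x_a$ into a space
separation and a time separation $V\cdot x_a$. The Hilbert space then
becomes the product of a factor $A$ for the space separations and a factor
$B$ for the time separations. Let $\rho_A$ and $\rho_B$ be the reduced
density matrices. The entropy seen by this observer is
\begin{equation}
S(V)=-\Tr\rho_A\ln\rho_A .
\end{equation}
It is finite for finite widths. For a pure state it equals the entropy of
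$\rho_B$. The relative rapidity of two observers, defined by
$\cosh\eta(V,V')=V\cdot V'$, is the distance in the hyperbolic space of
four-velocities.

The oscillator ground state with four-velocity $W$ is
\begin{equation}\label{ground}
\psi_W(x)=\prod_{a=1}^N\frac1\pi
\exp\left\{-\frac12\left[2(W\cdot x_a)^2-x_a\cdot x_a\right]\right\}.
\end{equation}
In 1990, Kim and Wigner computed its entropy~\cite{kw90}; later accounts
are given in Ref.~\cite{bkn16}. For an observer at rapidity $\eta$ from
$W$, each $x_a$ contributes the eigenvalues
$\tanh^{2n}\eta/\cosh^2\eta$, $n=0,1,\dots$. Thus $S=N\sigma(\eta)$, where
\begin{equation}\label{sigma}
\sigma(\eta)=\cosh^2\eta\,\ln\cosh^2\eta-\sinh^2\eta\,\ln\sinh^2\eta .
\end{equation}
Its derivative is
\begin{equation}\label{dsigma}
\sigma'(\eta)=2\sinh2\eta\,\ln\coth\eta
=2-4\sum_{k\ge1}\frac{e^{-4k\eta}}{4k^2-1},
\end{equation}
which increases from $0$ to $2$. Hence $\sigma$ is increasing and convex,
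and $\sigma(\eta)-2\eta$ decreases strictly to its limit $\ln(e/4)$.

What is known about other wave functions? On each pair of longitudinal and
time separations, a boost acts as the two-mode squeeze of quantum optics,
so results from that field can be translated. Suppose first that $\psi$ is
the product of a space factor and a time factor in the rest frame. The
entropy power inequality obtained in 2014 by De Palma, Mari and
Giovannetti~\cite{dmg14} gives $S\ge N\ln\cosh2\eta$. The amplifier theorem
of Giovannetti, Holevo and Garc\'{\i}a-Patr\'on~\cite{ghg15} gives the exact
bound $N\sigma(\eta)$ when the time factor is the Gaussian ground state.

In 2021, De Palma and Trevisan found an inequality that needs no
factorization~\cite{dt24}. Applied to the space separations of one observer
and the time separations of another, it gives
\begin{equation}\label{old}
S(V)+S(V')\ge 2N\ln\cosh\eta(V,V').
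\end{equation}
The growth law $S/\eta\to2N$ for arbitrary wave functions is a case of a
theorem of De Palma and Hackl~\cite{dh22}.

In 2026, the entropy photon-number inequality was proved for a beam splitter
with independent inputs~\cite{epni}. In the same year Adesso, and then Gao
and Adesso, showed that Gaussian states have the least entanglement of
formation at a given covariance matrix~\cite{ade26,ga26}. That theorem
concerns one division into $A$ and $B$. Applied separately to several
observers, it gives zero for all of them once the covariance matrix is large
enough. To our knowledge, Eq.~(\ref{old}) has remained the best bound that
holds for all states.

Our main result replaces it by the exact bound, for all observers together.
\emph{For every pure or mixed state of finite widths, there is a
four-velocity $W$ such that}
\begin{equation}\label{main}
S(V)\ \ge\ N\sigma\bigl(\eta(V,W)\bigr)\qquad\text{\emph{for every} }V .
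\end{equation}
\emph{For the state $\psi_W$, equality holds for every $V$.} The proof takes
the next two sections.

\section{Variation of the Entropy in Several Frames}\label{vari}

We begin with finitely many observers $V$ and weights $w_V>0$. We shall
prove that every state of finite widths satisfies
\begin{equation}\label{weighted}
\sum_Vw_VS(V)\ \ge\ N\inf_W\sum_Vw_V\,\sigma\bigl(\eta(V,W)\bigr).
\end{equation}
A mixed state of finite widths is a mixture of wave functions of finite
widths, and the entropy is concave. It is therefore enough to consider wave
functions. We shall add $\epsilon\langle H\rangle$ to the left side,
minimize, and compare the second variations at two minimizers.

This method has several sources. In 1990, Lieb proved that extremal
functions are Gaussian by rotating two copies into each
other~\cite{lieb90}. In 2011, Gour and Friedland averaged the second
variation of the entropy over a complex phase and showed that local minima
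are additive~\cite{gf13}. Second variations at regularized optimizers appear
in Ref.~\cite{ga26}, and Qiu and Xiong combine them with Lieb's rotation in
their proof of the quantum Young inequality~\cite{qx26b}. Here we treat many
divisions of the Hilbert space at once. We also pair a minimizer with its
own images under symmetries, so that no Gaussian candidate has to be found
in advance.

Let us first set up the notation for one observer. We have
$R_j=R_j^A+R_j^B$, where the two terms are real linear combinations of the
canonical variables of $A$ and of $B$. The passage to this observer's
coordinates is a linear canonical transformation. It preserves the
expression $\sum\Omega_{jk}R_j\otimes R_k$ on two copies of the system, and so
\begin{equation}\label{cross}
\sum_{jk}\Omega_{jk}R_j^A\otimes R_k^B
=\sum_{jk}\Omega_{jk}R_j^B\otimes R_k^A=0 .
\end{equation}

Write the Schmidt decomposition as $\psi=\sum_ms_m|m\rangle_A|m\rangle_B$,
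with $p_m=s_m^2$. We complete the Schmidt vectors to orthonormal bases of $A$
and $B$. Each added vector receives a new label $m$ with $s_m=0$, and its
partner in the other factor is taken to be the zero vector. Put
\begin{equation}
A^j_{mn}=\langle m|R_j^A|n\rangle_A,\qquad
B^j_{mn}=\langle n|R_j^B|m\rangle_B .
\end{equation}
These numbers exist if $s_m$ or $s_n$ is positive, because the Schmidt vectors
have finite widths. Otherwise we set them to zero. Both arrays are
Hermitian. The component of $R_j\psi$ along $|m\rangle_A|n\rangle_B$ is
\begin{equation}
X^j_{mn}=s_nA^j_{mn}+s_mB^j_{mn}.
\end{equation}
The second moments form the positive semidefinite matrix
\begin{equation}\label{gram}
\Gamma_{jl}=\langle R_j\psi,R_l\psi\rangle
=\sum_{mn}\overline{X^j_{mn}}X^l_{mn}=\gamma_{jl}+\frac i2\Omega_{jl},
\end{equation}
with $\gamma$ real and symmetric.

A bound on $\langle H\rangle$ controls the small eigenvalues. The oscillator
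Hamiltonian of the $N$ time separations then has a bounded mean value, and
its $m$-th level grows like $m^{1/N}$. If the $p_m$ are arranged in decreasing
order, the variational principle gives $\sum_mp_mm^{1/N}\le C$, and hence
$p_m\le Cm^{-1-1/N}$. It follows that
\begin{equation}\label{tail}
\sum_mp_m^{1-\nu}\le C,\qquad \nu=\frac1{2N+2}.
\end{equation}

The function $-p\ln p$ is not smooth at $p=0$. For $0<\delta\le1$, we replace
it by
\begin{equation}
f(p)=\delta\ln\delta-(p+\delta)\ln(p+\delta).
\end{equation}
On $[0,1]$ we have $f(p)\ge-p\ln4$ by concavity, $|f'(p)|\le2+|\ln p|$, and
\begin{equation}\label{ferr}
0\le-p\ln p-f(p)=\int_0^p\ln(1+\delta/y)\,dy\le C\delta^\nu p^{1-\nu}.
\end{equation}
We now fix $\epsilon>0$. Constants $C$ may depend on $\epsilon$, the observers
and the weights, but not on $\delta$. Consider
\begin{equation}
F_\delta(\psi)=\sum_Vw_V\Tr f(\rho_A)+\epsilon\langle\psi,H\psi\rangle .
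\end{equation}
Inside a sum over $V$, all Schmidt quantities refer to that observer. The
traces are continuous in $\psi$ and bounded below. The mean value of $H$ is
lower semicontinuous, and its sublevel sets are compact in $L^2$. Thus
$F_\delta$ has a minimizer among unit vectors. Comparison with a fixed trial
function shows that $\langle H\rangle\le C$ for every minimizer. For the rest
of this section, $\psi$ is a minimizer.

A translation in position and momentum is a product of unitary operators on
$A$ and $B$ for every observer, so it changes none of the traces. If it
removes the mean values of a unit vector $\phi$, it lowers $\langle H\rangle$
by $\frac12\sum_j\langle R_j\rangle^2$. Consequently
\begin{equation}\label{center}
F_\delta(\phi)\ge F_\delta(\psi)
+\frac\epsilon2\sum_j\langle\phi,R_j\phi\rangle^2 .
\end{equation}
The choice $\phi=\psi$ shows that $\langle\psi,R_j\psi\rangle=0$.

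Since $f$ is analytic near $[0,\infty)$ and $f(0)=0$, the resolvent expansion
applies. For a Hermitian trace-class perturbation $Z$ and fixed $\delta$, it
gives
\begin{equation}\label{expand}
\Tr f(\rho_A+Z)=\Tr f(\rho_A)+\Tr f'(\rho_A)Z
-\frac12\sum_{mn}\ell_{mn}|Z_{mn}|^2+O(\|Z\|_1^3),
\end{equation}
where
\begin{equation}\label{ell}
\ell_{mn}=-\frac{f'(p_m)-f'(p_n)}{p_m-p_n}
=\int_\delta^\infty\frac{d\lambda}{(\lambda+p_m)(\lambda+p_n)} .
\end{equation}
The first variation yields, initially in the weak sense,
\begin{equation}\label{euler}
\epsilon H\psi+\sum_Vw_Vf'(\rho_A)\psi=E\psi ,
\end{equation}
with $E$ real. By Eq.~(\ref{tail}),
$\|f'(\rho_A)\psi\|^2=\sum_mp_mf'(p_m)^2\le C$. The scalar product of
Eq.~(\ref{euler}) with $\psi$ then gives $|E|\le C$. Hence $\psi$ lies in the
domain of $H$, and
\begin{equation}\label{reg}
\|H\psi\|\le C .
\end{equation}
Quadratic polynomials in $R$ are bounded relative to $H$, so
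$\|R_jR_k\psi\|\le C$ as well.

For the second variation, take a vector $X$ of finite widths orthogonal to
$\psi$, with components $X_{mn}$. In Eq.~(\ref{center}) we put
$\phi=(1-|z|^2\|X\|^2)^{1/2}\psi+zX$ and average over the phase of the complex
number $z$. By Eq.~(\ref{euler}), the terms linear in $\phi-\psi$ contribute
$-E|z|^2\|X\|^2$ to second order. In Eq.~(\ref{expand}), the part of $Z_{mn}$
linear in $z$ is $zs_nX_{mn}+\bar zs_m\overline{X_{nm}}$, and the part
quadratic in $zX$ is $|z|^2(XX^\dagger)_{mn}$. The coefficient of $|z|^2$
therefore satisfies
\begin{equation}\label{second}
\epsilon\langle X,HX\rangle-E\|X\|^2+\sum_Vw_V\sum_{mn}D_{mn}|X_{mn}|^2
\ \ge\ \epsilon\sum_j|\langle R_j\psi,X\rangle|^2,
\end{equation}
with
\begin{equation}\label{dmn}
D_{mn}=f'(p_m)-p_n\ell_{mn}=f'(p_n)-p_m\ell_{mn}.
\end{equation}

We apply this to $X=R_c\psi$, where $R_c=\sum_jc_jR_j$ and
$c\in\mathbb C^{8N}$. This vector is orthogonal to $\psi$, and it has finite
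widths by Eq.~(\ref{reg}). The right side of Eq.~(\ref{second}) becomes
$\epsilon c^\dagger\Gamma^2c$. On the left side we use
$[H,R_c]=R_{i\Omega c}$, which gives
\begin{equation}
\langle X,HX\rangle=\langle R_c^\dagger X,H\psi\rangle+ic^\dagger\Gamma\Omega c .
\end{equation}
This holds for Schwartz functions $\psi$, and by continuity on the domain of
$H$. Together with Eq.~(\ref{euler}), it leads to
\begin{equation}\label{comm}
\epsilon\langle X,HX\rangle-E\|X\|^2
=i\epsilon c^\dagger\Gamma\Omega c
-\sum_Vw_V\langle X,R_cf'(\rho_A)\psi\rangle .
\end{equation}
The last vector is well defined. Indeed $f'(\rho_A)\psi=f'(\rho_B)\psi$, and
both operators are bounded, so that
$R_cf'(\rho_A)\psi=f'(\rho_B)R_c^A\psi+f'(\rho_A)R_c^B\psi$. Let
$A^c=\sum c_jA^j$ and $B^c=\sum c_jB^j$. The two forms in Eq.~(\ref{dmn}) give
\begin{equation}
D_{mn}X_{mn}-f'(p_n)s_nA^c_{mn}-f'(p_m)s_mB^c_{mn}
=-\mu^\delta_{mn}\left(s_mA^c_{mn}+s_nB^c_{mn}\right),
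\end{equation}
where $\mu^\delta_{mn}=s_ms_n\ell_{mn}$. Equation~(\ref{second}) has now become
an inequality between Hermitian matrices of size $8N$:
\begin{equation}\label{matrix}
i\epsilon\Gamma\Omega-\sum_Vw_VG^\delta\ \ge\ \epsilon\Gamma^2,\qquad
G^\delta_{jl}=\sum_{mn}\mu^\delta_{mn}\,\overline{X^j_{mn}}
\left(s_mA^l_{mn}+s_nB^l_{mn}\right).
\end{equation}
The left side is Hermitian because its quadratic form is real for every $c$.

It remains to remove $\delta$ from $G^\delta$. At $\delta=0$ the weight is
\begin{equation}\label{mu}
\mu_{mn}=\frac y{\sinh y}\le1,\qquad y=|\ln(s_m/s_n)|,
\end{equation}
with $\mu_{mn}=0$ if $s_ms_n=0$. Let $G$ be the matrix formed with this weight.
Its defining sum converges absolutely, since the last bracket in
Eq.~(\ref{matrix}) is $\overline{X^l_{nm}}$. Put
$\theta(p)=[\delta/(\delta+p)]^{1/2}$. The Cauchy--Schwarz inequality for the
integral over $0<\lambda<\delta$ omitted from Eq.~(\ref{ell}) gives
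$0\le\mu_{mn}-\mu^\delta_{mn}\le\theta(p_m)\theta(p_n)$. Since $\theta\le1$,
\begin{equation}
|G_{jl}-G^\delta_{jl}|\le\|R_l\psi\|
\left(\|\theta(\rho_B)R_j^A\psi\|+\|\theta(\rho_A)R_j^B\psi\|\right).
\end{equation}
Moreover, Eqs.~(\ref{tail}) and (\ref{reg}) and the bound
$\theta(p)^4\le(\delta/p)^\nu$ give
\begin{equation}
\|\theta(\rho_B)R_j^A\psi\|^2
=\langle(R_j^A)^2\psi,\theta(\rho_B)^2\psi\rangle
\le C\Bigl[\sum_mp_m\theta(p_m)^4\Bigr]^{1/2}\le C\delta^{\nu/2}.
\end{equation}
The other term is treated in the same way. Thus, for every minimizer,
\begin{equation}\label{gerr}
|G_{jl}-G^\delta_{jl}|\le C\delta^{\nu/4}.
\end{equation}

\section{Covariant Harmonic Oscillators}\label{osc}

We shall now see that Eq.~(\ref{matrix}) forces the minimizer to approach an
oscillator ground state. With each wave function we associate the positive
semidefinite matrix $\Pi=\Omega\Gamma^T\Omega^T$. Consider any two wave
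functions of finite widths, and mark the quantities of the second by primes.
\emph{For every observer,}
\begin{equation}\label{pair}
\re\left[\Tr G\Pi'+\Tr G'\Pi\right]\ge0 .
\end{equation}

To prove this, fix labels $m,n$ for the first wave function and $m',n'$ for
the second, and put
\begin{equation}
\alpha=\sum_{jk}\Omega_{jk}A^j_{mn}A'^k_{m'n'},\qquad
\beta=\sum_{jk}\Omega_{jk}B^j_{mn}B'^k_{m'n'} .
\end{equation}
The corresponding sums with one $A$ and one $B$ vanish by Eq.~(\ref{cross}).
Equations~(\ref{gram}) and (\ref{matrix}) then give the absolutely convergent
sum
\begin{equation}\label{gp}
\Tr G\Pi'=\sum_{mnm'n'}\mu_{mn}\,
\overline{\left(s_ns'_{n'}\alpha+s_ms'_{m'}\beta\right)}
\left(s_ms'_{n'}\alpha+s_ns'_{m'}\beta\right).
\end{equation}
Let $\kappa=s_ms_n$, $\tau=s_m^2+s_n^2$ and $\mu=\mu_{mn}$, and define
$\kappa',\tau',\mu'$ likewise. The exchange of $(m,m')$ with $(n,n')$
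conjugates $\alpha$ and $\beta$. Averaging Eq.~(\ref{gp}) over this exchange,
we find
\begin{equation}
\re\Tr G\Pi'=\frac12\sum\mu\left[\kappa\tau'\left(|\alpha|^2+|\beta|^2\right)
+2\kappa'\tau\re\bar\alpha\beta\right].
\end{equation}
Interchanging the two wave functions changes the signs of both $\alpha$ and
$\beta$. The left side of Eq.~(\ref{pair}) is therefore
\begin{equation}\label{squares}
\frac12\sum\Bigl[(\mu-\mu')(\kappa\tau'-\kappa'\tau)
\left(|\alpha|^2+|\beta|^2\right)
+(\mu\kappa'\tau+\mu'\kappa\tau')\,|\alpha+\beta|^2\Bigr].
\end{equation}
Terms with $\tau\tau'=0$ vanish. In the others, $\mu=y/\sinh y$ and
$2\kappa/\tau=1/\cosh y$ are both decreasing functions of $y\in[0,\infty]$.
Hence $(\mu-\mu')(\kappa\tau'-\kappa'\tau)\ge0$, and Eq.~(\ref{pair}) follows.
The same monotonicity of $y/\sinh y$ underlies the local additivity theorem of
Ref.~\cite{gf13}.

Now let both wave functions be minimizers of $F_\delta$. We take the trace of
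Eq.~(\ref{matrix}) against $\Pi'$, take the trace of its primed version against
$\Pi$, and add the real parts. The first terms cancel. Indeed
$\Omega\Pi'=\Gamma'^T\Omega$, and transposition shows that
$\Tr\Gamma\Gamma'^T\Omega=-\Tr\Gamma'\Gamma^T\Omega$. By Eqs.~(\ref{gerr}) and
(\ref{pair}), we are left with
\begin{equation}\label{small}
\Tr\Gamma^2\Pi'+\Tr\Gamma'^2\Pi\le C\delta^{\nu/4}.
\end{equation}
Every observer has contributed with the same sign. This is what allows us to
treat any number of them.

Choose a minimizer $\psi_\delta$ for each $\delta$. By Eq.~(\ref{reg}), a
sequence of them with $\delta\to0$ converges to a unit vector $\psi_*$ in the
norm $\langle\psi,H\psi\rangle^{1/2}$. The first and second moments converge
with it. For the primed minimizer we take the image of $\psi_\delta$ under any
one of the following operations.

\begin{itemize}
\item[a)] Complex conjugation.
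\item[b)] An orthogonal mixing $x_a\to\sum_bO_{ab}x_b$ of the relative
four-vectors.
\item[c)] The passage to the momentum-energy wave function,
$\psi\to(2\pi)^{-2N}\int\psi(x)\exp(i\sum_aq_a\cdot x_a)\,d^{4N}x$.
\end{itemize}

\noindent Each operation preserves $\langle H\rangle$. For every observer, each
acts separately on $A$ and $B$ and preserves the $p_m$. For c), this is due to
the Lorentz invariance of $q\cdot x$. The images are thus minimizers too.

In the limit, Eq.~(\ref{small}) says that $\Gamma\Pi'^{1/2}=0$, and hence that
$\Gamma\Omega\Gamma'^T=0$. By Eq.~(\ref{gram}), this reads
\begin{equation}
\gamma\Omega\gamma'-\frac14\Omega+\frac i2(\gamma-\gamma')=0 .
\end{equation}
Its imaginary and real parts are
\begin{equation}\label{pure}
\gamma'=\gamma,\qquad(2\gamma)\,\Omega\,(2\gamma)=\Omega .
\end{equation}
So $2\gamma$ is a positive definite symplectic matrix. The linear canonical
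transformation $(2\gamma)^{-1/2}$ takes $\psi_*$ to a state with
$\langle H\rangle=2N$, which can only be the ground state of $H$. Therefore
$\psi_*$ is a Gaussian, proportional to $\exp(-\frac12x^TMx)$, and $\gamma$
determines it up to a phase.

Since $\gamma'=\gamma$, each of the three operations leaves $\psi_*$ unchanged
up to a phase. By a), $M$ is real, and it is positive definite because
$\psi_*$ is normalizable. By b), it consists of $N$ equal diagonal blocks $M_0$
of size four. By c), $M_0=gM_0^{-1}g$. Thus $M_0$ is a symmetric positive
Lorentz matrix, which means that it is a pure boost. We write
$M_0=\Lambda^{-2}$ with $\Lambda$ a pure boost, and put $W=\Lambda(1,0,0,0)^T$.
Then $x^TM_0x=2(W\cdot x)^2-x\cdot x$, and $\psi_*$ is the oscillator ground
state $\psi_W$ of Eq.~(\ref{ground}).

For any wave function $\phi$ of finite widths, Eqs.~(\ref{tail}) and
(\ref{ferr}) give
\begin{equation}
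\sum_Vw_VS_\phi(V)+\epsilon\langle\phi,H\phi\rangle
\ge F_\delta(\phi)\ge F_\delta(\psi_\delta)
\ge\sum_Vw_VS_{\psi_\delta}(V)-C\delta^\nu .
\end{equation}
The entropy is lower semicontinuous. Along our sequence, the lower limit of the
right side is therefore at least $N\sum_Vw_V\sigma(\eta(V,W))$. We replace this
by its infimum over $W$ and then let $\epsilon\to0$. This proves
Eq.~(\ref{weighted}).

Finally, let us pass from weighted sums to Eq.~(\ref{main}). For a finite set
of observers, let $\mathcal K$ consist of the vectors $(y_V)$ for which some $W$
satisfies $y_V\ge N\sigma(\eta(V,W))$ for all $V$ in the set. The set
$\mathcal K$ is closed, because closed balls in hyperbolic space are compact.
It is convex, because the distance from a point is convex along geodesics and
$\sigma$ is convex and increasing. If the vector $(S(V))$ lay outside
$\mathcal K$, a separating hyperplane would give
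\begin{equation}
\sum_Vw_VS(V)<\inf_{y\in\mathcal K}\sum_Vw_Vy_V .
\end{equation}
The $w_V$ would be nonnegative, since each $y_V$ can be increased freely. After
dropping the observers of zero weight, this contradicts Eq.~(\ref{weighted}).

Consequently, any finitely many of the compact balls
$\{W:N\sigma(\eta(V,W))\le S(V)\}$ have a common point. By compactness, all of
them have a common point $W$. This completes the proof of Eq.~(\ref{main}).

\section{Feynman's Parton Picture}\label{parton}

Let us express the entropy as a rapidity $r(V)\ge0$, through
$S(V)=N\sigma(r(V))$. Equation~(\ref{main}) says that $\eta(V,W)\le r(V)$. The
triangle inequality then gives, for any two observers,
\begin{equation}\label{triangle}
r(V)+r(V')\ \ge\ \eta(V,V') .
\end{equation}
Every division of $\eta(V,V')$ between the two terms is realized by a state
$\psi_W$ with $W$ on the geodesic from $V$ to $V'$. By convexity we obtain, with
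$\eta=\eta(V,V')$, the sharp inequality
\begin{equation}\label{sum}
S(V)+S(V')\ge2N\sigma(\eta/2).
\end{equation}
This is stronger than Eq.~(\ref{old}) at every $\eta>0$, because
$\sigma(\eta/2)$ and $\ln\cosh\eta$ are the values of $-\sum p\ln p$ and
$-\ln\sum p^2$ for the same geometric distribution. The difference of the two
bounds tends to $2N\ln(e/2)$ at large $\eta$, and their ratio diverges as
$\eta\to0$.

When can we take for $W$ the four-velocity $U$ of the hadron itself? Each of
the following conditions in the rest frame is sufficient.

\begin{itemize}
\item[a)] The state is invariant under space inversion, as it is when the
hadron has a definite parity.
\item[b)] The state is invariant under the rotations of Wigner's little group,
as it is when the hadron is spinless or unpolarized.
\item[c)] The wave function is the product of an arbitrary space factor and an
arbitrary time factor.
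\end{itemize}

\noindent In the first two cases, two observers moving in opposite directions
with rapidity $\eta$ see the same entropy, and their relative rapidity is
$2\eta$. In the third case $r(U)=0$. In all three, Eq.~(\ref{triangle}) gives
$r\ge\eta$ for an observer at rapidity $\eta$ from the hadron. That is,
\begin{equation}\label{hadron}
S\ \ge\ N\sigma(\eta),\qquad e^{S}>\left(\frac e4\,e^{2\eta}\right)^{N}.
\end{equation}
The effective number $e^S$ of incoherent components thus grows without limit,
whatever the binding force. It is never smaller than for the oscillator.

We turn to the second question of Sec.~\ref{intro}. Let $\psi$ be a wave
function of finite widths, and let $S(\eta)$ be its entropy after a boost of
rapidity $\eta$ along the $z$ axis. We use the light-cone variables
$u=(z+t)/\sqrt2$ and $v=(z-t)/\sqrt2$, and their conjugates
$q_u=-i\partial/\partial u$ and $q_v=-i\partial/\partial v$. Each has $N$
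components. The boost magnifies $u$ and $q_v$. These two commute, and their
joint probability distribution is
\begin{equation}\label{lcd}
P(u,q_v)=\int d^{2N}x_\perp\,
\Bigl|(2\pi)^{-N/2}\int\psi\,e^{-iq_v\cdot v}\,d^Nv\Bigr|^2 .
\end{equation}
\emph{Its classical entropy $h(P)=-\int P\ln P$ is finite, and}
\begin{equation}\label{limit}
\lim_{\eta\to\infty}\left[S(\eta)-2N\eta\right]=h(P)-N\ln4\pi .
\end{equation}
For a product wave function whose time factor is the Gaussian ground state, this
reduces to the known appearance of the Wehrl entropy at large amplifier
gain~\cite{dp18}. The general case can also be proved with coherent states.

After the boost, the time separations and their conjugate momenta are
\begin{equation}\label{tp}
t'=\frac{e^{\eta}u-e^{-\eta}v}{\sqrt2},\qquad
q'=\frac{e^{-\eta}q_u-e^{\eta}q_v}{\sqrt2}.
\end{equation}
Let $\rho$ be their density matrix, whose entropy is $S(\eta)$. Let
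$|\zeta\rangle$, with $\zeta=(\zeta_t,\zeta_q)\in\mathbb R^{2N}$, be their
coherent states. Put
\begin{equation}
Q(\zeta)=(2\pi)^{-N}\langle\zeta|\rho|\zeta\rangle,\qquad
\tilde\rho=\int Q(\zeta)\,|\zeta\rangle\langle\zeta|\,d^{2N}\zeta .
\end{equation}
The state $\tilde\rho$ is also the average of $\rho$ over Gaussian phase-space
translations of unit variance. The Berezin--Lieb inequalities~\cite{bl} state
that
\begin{equation}\label{berezin}
-\Tr\rho\ln\rho\ \le\ h(Q)-N\ln2\pi\ \le\ -\Tr\tilde\rho\ln\tilde\rho .
\end{equation}

The two ends of Eq.~(\ref{berezin}) approach each other. To see this, let
$T(\xi)$ be the unitary operator, generated by $q_u$ and $v$, that shifts
$(u,q_v)$ by $\xi=(\xi_1,\xi_2)$. Finite widths imply
\begin{equation}\label{shift}
\|T(\xi)\psi-\psi\|\le C|\xi| ,
\end{equation}
where constants now depend only on $\psi$. By Eq.~(\ref{tp}), $T(\xi)$
translates $\rho$ by $e^\eta(\xi_1,-\xi_2)/\sqrt2$. A translation of $\rho$ of
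order one thus requires only $|\xi|\sim e^{-\eta}$, and
$\|\tilde\rho-\rho\|_1\le Ce^{-\eta}$. The mean occupation numbers of both states
are at most $Ce^{2\eta}$.

We now use Winter's continuity bound~\cite{win16}. It applies to two states with
mean occupation numbers at most $\bar n$ and with
$\frac12\|\rho-\tilde\rho\|_1\le\vartheta\le\frac12$. Their entropies differ by
at most $2\vartheta S_{\rm th}(\bar n/\vartheta)+h_2(\vartheta)$, where
$S_{\rm th}(\bar n)=O(\ln\bar n)$ is the thermal entropy and $h_2$ is the binary
entropy. In our case the difference is $O(\eta e^{-\eta})$. Let $P_\eta$ be the
density of $\sqrt2e^{-\eta}(\zeta_t,-\zeta_q)$ when $\zeta$ has density $Q$. Then
\begin{equation}\label{almost}
S(\eta)=h(P_\eta)+2N\eta-N\ln4\pi+O(\eta e^{-\eta}).
\end{equation}

It remains to show that $h(P_\eta)\to h(P)$. The characteristic function of
$P_\eta$ is
\begin{equation}
\left\langle\exp i\left[k_1\cdot(u-e^{-2\eta}v)
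+k_2\cdot(q_v-e^{-2\eta}q_u)\right]\right\rangle
\exp\left(-\tfrac12e^{-2\eta}|k|^2\right).
\end{equation}
It tends to that of $P$, and the second moments of $P_\eta$ stay bounded. The map
$\psi\mapsto(2\pi)^{-N/2}\langle\zeta|\psi\rangle$ is an isometry into the
square-integrable functions of $\zeta$ with values in $A$. Therefore
Eq.~(\ref{shift}) gives
\begin{equation}
\bigl\|\sqrt{P_\eta}(\cdot-\xi)-\sqrt{P_\eta}\bigr\|_2\le C|\xi| .
\end{equation}
The functions $\sqrt{P_\eta}$ thus have gradients bounded in $L^2$. With the
moment bound, they form a relatively compact set in $L^2$, and so $P_\eta\to P$
in $L^1$. For a small $\omega>0$, the Sobolev inequality bounds
$\int P_\eta^{1+2\omega}$, and the moment bound with H\"older's inequality bounds
$\int P_\eta^{1-2\omega}$. The Cauchy--Schwarz inequality then gives
$\int|P_\eta-P|^{1\pm\omega}\to0$. Since
$|p\ln p|\le C(p^{1+\omega}+p^{1-\omega})$, the generalized dominated convergence
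theorem gives $h(P_\eta)\to h(P)$. This proves Eq.~(\ref{limit}).

Equation~(\ref{limit}) says that the entropy of a fast hadron is that of the
ordinary probability distribution $P$, counted in cells of area $4\pi e^{-2\eta}$
for each relative coordinate. The factor $e^{-2\eta}$ was obtained in
Ref.~\cite{kim00} as a ratio of two times in the oscillator. It appears here for
every wave function.

Our two results also connect the two ends of the boost. Let $S(0)=N\sigma(r)$.
Equation~(\ref{triangle}) gives $S(\eta)\ge N\sigma(\eta-r)$ for $\eta\ge r$, and
Eq.~(\ref{limit}) turns this into
\begin{equation}\label{qp}
h(P)\ \ge\ N\ln(\pi e)-2Nr .
\end{equation}
For each $r$, equality holds for the oscillator of rapidity $-r$. A narrow
light-cone distribution is thus possible only if the quarks are already
incoherent before the boost.

For a function of $z$ and $t$ alone, $P$ is a rescaled squared modulus of the Weyl
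symbol of the kernel $\psi(z,t)$. The case $r=0$ of Eq.~(\ref{qp}) is then Lieb's
entropy bound of 1990 for ambiguity functions~\cite{lieb90b}. In 2026, Qiu and
Xiong proved the sharp Hausdorff--Young inequality for the Weyl
transform~\cite{qx26a}. Its derivative at exponent two reads, in our notation,
$h(P)\ge N\ln(\pi e^2/4)-S(0)$. Since $\sigma(r)>2r+\ln(e/4)$, Eq.~(\ref{qp})
improves this entropy bound at every value of $S(0)$.

\section*{Concluding Remarks}

The covariant oscillator was chosen for the quark-parton problem because it can
be solved. We have found that it is also extremal. Its entropy is the exact
lower limit for all states of finite widths, at all speeds, in all directions,
and for any number of quarks. At infinite momentum, the entropy of every such
wave function is given by a classical light-cone distribution. This part of the
quark-parton correspondence therefore needs no dynamical model.

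The choice of the von Neumann entropy matters. The normalized sum of $\psi_V$ and
$\psi_{V'}$ has an eigenvalue of at least $1/2$ for both observers, however large
their relative rapidity. There is consequently no analogue of Eq.~(\ref{sum}) for
the purity $\Tr\rho_A^2$.

Our statements hold within the framework of Ref.~\cite{kim00}, with a fixed number
of quarks and wave functions normalized in space and time. The quantity $e^S$
counts incoherent components of the density matrix. We have not related it to the
number of gluons and quark pairs in quantum chromodynamics.

\begin{thebibliography}{99}

\bibitem{fey69} R. P. Feynman, Phys. Rev. Lett. {\bf 23}, 1415 (1969).

\bibitem{kim00} Y. S. Kim, \emph{Further contents of Einstein's $E=mc^2$},
arXiv:quant-ph/0004061 (2000).

\bibitem{wig39} E. P. Wigner, Ann. Math. {\bf 40}, 149 (1939).

\bibitem{kw90} Y. S. Kim and E. P. Wigner, Phys. Lett. A {\bf 147}, 343 (1990).

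\bibitem{dt24} G. De Palma and D. Trevisan, J. Math. Phys. {\bf 65}, 062201 (2024),
arXiv:2105.05627, Theorem 1.

\bibitem{dh22} G. De Palma and L. Hackl, SciPost Phys. {\bf 12}, 021 (2022),
arXiv:2107.11064.

\bibitem{fkr71} R. P. Feynman, M. Kislinger, and F. Ravndal, Phys. Rev. D {\bf 3},
2706 (1971).

\bibitem{bkn16} Y. S. Kim and M. E. Noz, arXiv:1405.5045 (2014); S. Ba\c{s}kal,
Y. S. Kim, and M. E. Noz, arXiv:1607.05785 (2016).

\bibitem{dmg14} G. De Palma, A. Mari, and V. Giovannetti, Nature Photonics {\bf 8},
958 (2014).

\bibitem{ghg15} V. Giovannetti, A. S. Holevo, and R. Garc\'{\i}a-Patr\'on, Commun.
Math. Phys. {\bf 334}, 1553 (2015).

\bibitem{epni} OpenAI, \emph{The entropy photon-number inequality}, preprint,
github.com/openai/math (2026).

\bibitem{ade26} G. Adesso, \emph{Optimality of Gaussian entanglement of formation},
arXiv:2608.01909 (2026).

\bibitem{ga26} Y. Gao and G. Adesso, \emph{Entanglement cost and classical capacity
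of multimode Gaussian states and channels}, arXiv:2611.22915 (2026).

\bibitem{lieb90} E. H. Lieb, Invent. Math. {\bf 102}, 179 (1990).

\bibitem{gf13} G. Gour and S. Friedland, IEEE Trans. Inf. Theory {\bf 59}, 603
(2013), arXiv:1105.6122.

\bibitem{qx26b} H. Qiu and X. Xiong, \emph{Quantum sharp Young inequality},
arXiv:2612.16469 (2026).

\bibitem{dp18} G. De Palma, Lett. Math. Phys. {\bf 108}, 97 (2018).

\bibitem{bl} F. A. Berezin, Math. USSR Izv. {\bf 6}, 1117 (1972); E. H. Lieb,
Commun. Math. Phys. {\bf 31}, 327 (1973).

\bibitem{win16} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).

\bibitem{lieb90b} E. H. Lieb, J. Math. Phys. {\bf 31}, 594 (1990).

\bibitem{qx26a} H. Qiu and X. Xiong, \emph{Noncommutative sharp Hausdorff-Young
inequality}, arXiv:2609.10424 (2026).

\end{thebibliography}

\end{document}
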